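# Tame sets are totally bounded: a short proof of Latrémolière's characterization of quantum locally compact metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latrémolière proved that a Lipschitz triple is a quantum locally compact metric space if and only if the local compressions of its centred Lipschitz ball are totally bounded. We give a short, self-contained proof. The key observation is that the quantity defining tameness is exactly the Monge–Kantorovich distance between a state and its image under a retraction onto a set of local states. This removes the need for tightness and for the theorem that tameness is independent of the base state.

## 1. The theorem

### Definitions

The definitions are those of [L1]. Let $A\neq0$ be a C\*-algebra with state space $S$, and let $\tilde A=A+\mathbb C1\subseteq A^{**}$. We identify states of $A$ with normal states of $A^{**}$. A *Lipschitz triple* $(A,L,M)$ consists of $A$ and

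- a seminorm $L$ on a dense subspace of $\tilde A_{\rm sa}$, with kernel $\mathbb R1$;
- an abelian C\*-subalgebra $M=C_0(X)$ of $A$ containing an approximate unit of $A$.

For $\mu\in S$ put
$$B_\mu=\{a\in\tilde A_{\rm sa}: L(a)\le1,\ \mu(a)=0\}.$$
The *Monge–Kantorovich metric* on $S$, which may take the value $\infty$, is
$$d(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:a\in A_{\rm sa},\ L(a)\le 1\}.$$
Adding a real scalar to $a$ changes neither $L(a)$ nor $\varphi(a)-\psi(a)$. So for **every** $\mu\in S$,
$$d(\varphi,\psi)=\sup_{a\in B_\mu}|\varphi(a)-\psi(a)|.\tag{1}$$

Bounded Borel functions on $X$ are regarded as elements of $M^{**}\subseteq A^{**}$. The letters $K$ and $C$ always denote compact subsets of $X$, directed by inclusion. Let $p_K\in A^{**}$ be the indicator function of $K$, and put
$$S_K=\{\varphi\in S:\varphi(p_K)=1\}.$$
A state is *local* if it lies in some $S_K$. Local states exist, since a character of $M$ extends to a state of $A$.

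A set $T\subseteq S$ is *tame* if, for some local state $\nu$,
$$\lim_K\ \sup_{\varphi\in T}\ \sup_{a\in B_\nu}|\varphi(a-p_Kap_K)|=0.\tag{2}$$
The triple is *regular* if every $S_K$ has finite $d$-diameter. It is a *quantum locally compact metric space* if it is regular and $d$ induces the weak\* topology on every tame set.

A set is *totally bounded* if, for each $\varepsilon>0$, it is covered by finitely many sets of diameter at most $\varepsilon$. This refers to $d$ for sets of states and to the norm for subsets of $A^{**}$.

### Statement

**Theorem.** *For a Lipschitz triple $(A,L,M)$, the following are equivalent.*

- **(a)** *$(A,L,M)$ is a quantum locally compact metric space.*
- **(b)** *For every local state $\mu$ and every $K$, the set $p_KB_\mu p_K$ is totally bounded.*
- **(c)** *There is a local state $\mu$ such that $p_KB_\mu p_K$ is totally bounded for every $K$.*
- **(★)** *Every $S_K$ is totally bounded.*

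The equivalence of (a), (b) and (c) is Latrémolière's main theorem [L1, Theorem 3.9]. There the condition on $B_\mu$ is also phrased as total boundedness in the *topographic uniform topology*, which is generated by the increasing family of seminorms $a\mapsto\|p_Kap_K\|$. As in [L1], we assume no separability, lower semicontinuity or Leibniz property.

### Previous work and what is new

The unital case is Rieffel's criterion [R, Theorem 1.8]; see [OR, Proposition 1.3] for the form with a base state. Latrémolière treated bounded-Lipschitz distances on non-unital algebras in [L0] and proved the general theorem in [L1]. The theory is surveyed in [L2]. Recent work [A, H] quotes the characterization from [L1], and I know of no other proof.

The main complication in that proof is that (c) concerns one base state $\mu$, whereas a tame set comes with another base state $\nu$. The argument in [L1] needs them to be the same. It therefore relies on the theorem that tameness is independent of the base state in a regular triple, which in turn relies on the theorem that tame sets are tight.

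The new ingredients here are identity (4) below and the use of (★), which mentions no base state, as the intermediate condition. The identity shows that a tame set is uniformly approximated by the sets $S_K$. Then (a)⇔(★) becomes an argument about sets of states, and $\mu$ and $\nu$ never have to be compared.

Two tools are borrowed, and both are proved below. The retraction is the truncation channel of quantum information theory (see, for example, [P, Supplementary Note 1]). Lemma 1 is Kakutani's precompactness lemma [K]. Otherwise we use only textbook facts about states, biduals and compactness, and no result from [L1].

## 2. Tools

### The retraction

By the Cauchy–Schwarz inequality,
$$\varphi(x)=\varphi(p_Kxp_K)\qquad(\varphi\in S_K,\ x\in A^{**}).\tag{3}$$
Given $\mu\in S_K$, define $R=R_{K,\mu}$ on $S$ by
$$(R\varphi)(x)=\varphi(p_Kxp_K)+\varphi(1-p_K)\,\mu(x).$$
Thus $R$ compresses a state to $K$ and moves the lost mass to $\mu$.

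The functional $R\varphi$ is positive and normal, and takes the value $1$ at both $1$ and $p_K$. Hence $R\varphi\in S_K$. By (3), $R$ fixes $S_K$ pointwise, so $R(S)=S_K$.

If $\mu(a)=0$, then $(R\varphi)(a)=\varphi(p_Kap_K)$. By (1), this gives
$$\boxed{\,d(\varphi,R\varphi)=\sup_{a\in B_\mu}|\varphi(a-p_Kap_K)|\,}\qquad(\varphi\in S).\tag{4}$$
Since normal states compute the norm of a self-adjoint element of $A^{**}$, it also gives
$$\|p_Kap_K\|=\sup_{\varphi\in S}|(R\varphi)(a)|=\sup_{\psi\in S_K}|\psi(a)|\qquad(a\in\tilde A_{\rm sa},\ \mu(a)=0).\tag{5}$$

### Two standard facts

**Lemma 1 (Kakutani).** *Let $k:I\times J\to\mathbb R$ be bounded. Its rows $k(i,\cdot)$ form a totally bounded set in the supremum metric if and only if its columns $k(\cdot,j)$ do.*

*Proof.* Suppose finitely many rows are $\varepsilon$-dense among all rows. Since they are bounded, $J$ splits into finitely many classes on which each of these rows varies by at most $\varepsilon$. Two columns from the same class then differ by at most $3\varepsilon$ in every entry. The converse follows by symmetry. ∎

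**Lemma 2.** *On a totally bounded set $T\subseteq S$, the metric $d$ induces the weak\* topology.*

*Proof.* Fix any state $\mu$. The set $B_\mu\cup\{1\}$ spans a dense subspace of $\tilde A$, and states have norm one. So the weak\* topology on $S$ is the topology of pointwise convergence on $B_\mu$.

By (1), restriction to $B_\mu$ embeds $T$ isometrically in $\mathbb R^{B_\mu}$, which is complete for the extended supremum metric. The closure of the image is therefore compact. On this compact set the coarser Hausdorff topology of pointwise convergence must equal the metric topology. ∎

## 3. Proof of the theorem

**(a) ⇒ (★).** By Urysohn's lemma we may enlarge $K$ and assume that $K=f^{-1}(1)$, where $f\in C_c(X)$ and $0\le f\le1$. A positive measure of mass at most one integrates $f$ to $1$ exactly when it gives $K$ mass one. Hence
$$S_K=\{\varphi\in A^*:\varphi\ge0,\ \|\varphi\|\le1,\ \varphi(f)=1\},$$
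which is weak\* compact by the Banach–Alaoglu theorem. The set $S_K$ is also tame, because (3) gives $\varphi(a-p_Cap_C)=0$ whenever $\varphi\in S_K$ and $C\supseteq K$. By (a), it is $d$-compact, hence totally bounded.

**(★) ⇒ (a).** Let $T$ be tame, with $\nu$ as in (2). By (4), condition (2) says precisely that
$$\lim_K\ \sup_{\varphi\in T}d(\varphi,R_{K,\nu}\varphi)=0,$$
where $K$ runs over the compact sets with $\nu\in S_K$. So for each $\varepsilon>0$, the set $T$ lies within distance $\varepsilon$ of some totally bounded set $S_K$. Hence $T$ is totally bounded, and by Lemma 2 the metric $d$ induces its weak\* topology.

For regularity, cover $S_K$ by $n$ sets of diameter at most $1$, and let $\varphi,\psi\in S_K$. Two of the $n+1$ states $\varphi+\frac jn(\psi-\varphi)\in S_K$, $0\le j\le n$, lie in the same set. Their distance is at least $d(\varphi,\psi)/n$, so $d(\varphi,\psi)\le n$.

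**(★) ⇔ (b) ⇔ (c).** Fix any local state $\mu$. It suffices to show that (★) holds if and only if all the sets $p_KB_\mu p_K$ are totally bounded. Both properties pass from a compact set to its compact subsets, so we need only consider $K$ with $\mu\in S_K$. Put
$$k(\varphi,a)=\varphi(a)\qquad(\varphi\in S_K,\ a\in B_\mu).$$

- By (1), the distance between rows $\varphi$ and $\psi$ is $d(\varphi,\psi)$.
- By (5), the distance between columns $a$ and $b$ is $\|p_Kap_K-p_Kbp_K\|$.

Under either hypothesis $k$ is bounded. Indeed, under (★) we have $|\varphi(a)|\le d(\varphi,\mu)\le\operatorname{diam}S_K<\infty$, and under the other hypothesis we use $|\varphi(a)|\le\|p_Kap_K\|$. Lemma 1 now gives the equivalence. ∎

## 4. The two characterizations without projections

For completeness we also derive [L1, Theorems 3.10 and 3.11]. This section follows the ideas of [L1], with a shorter estimate for the series. Recall that $h\in M$ is *strictly positive* if $h(x)>0$ for every $x\in X$.

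**Corollary.** *The conditions of the theorem are equivalent to:*

- **(d)** *For every local state $\mu$, the set $fB_\mu g$ is totally bounded for all $f,g\in C_c(X)$.*

*If $A$ is separable, they are also equivalent to:*

- **(e)** *There is a strictly positive $h\in M$ such that $hB_\mu h$ is totally bounded for every local state $\mu$.*

*In both conditions, "every local state" may be replaced by "some local state".*

*Proof.* Multiplication by fixed elements of $A^{**}$ preserves total boundedness. If $K$ contains the supports of $f$ and $g$, then $fag=f(p_Kap_K)g$. If $f\in C_c(X)$ equals $1$ on $K$, then $p_Kap_K=p_K(faf)p_K$. So the two forms of (d) are equivalent to (b) and (c) respectively.

If $h$ is strictly positive, then $u=p_K/h$ is a bounded Borel function and $p_Kap_K=u(hah)u$. So either form of (e) implies (c).

Conversely, suppose that $A$ is separable and that (a)–(d) hold. Fix a local state $\mu$. Since $M$ is separable, there are $f_1,f_2,\ldots\in C_c(X)$ with $0\le f_n\le1$ and no common zero. Put
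$$c_n=1+\max_{i,j\le n}\ \sup_{a\in B_\mu}\|f_iaf_j\|,\qquad g_n=\frac{f_n}{2^nc_n},\qquad h=\sum_{n\ge1} g_n.$$
Each $c_n$ is finite by (d), so $h\in M$ is strictly positive.

For $a\in B_\mu$ we have $\|g_mag_n\|\le2^{-m-n}$. Hence the partial sums $h_N=\sum_{n\le N}g_n\in C_c(X)$ satisfy $h_Nah_N\to hah$ uniformly on $B_\mu$. Each $h_NB_\mu h_N$ is totally bounded by (d), so $hB_\mu h$ is too.

Finally, let $\nu$ be another local state. The states $\mu$ and $\nu$ lie in a common $S_K$, so $r=d(\mu,\nu)$ is finite. For $a\in B_\nu$ we have $a-\mu(a)1\in B_\mu$ and $|\mu(a)|\le r$. Therefore
$$hB_\nu h\subseteq hB_\mu h+[-r,r]\,h^2,$$
and the right-hand side is totally bounded. ∎

## 5. Comparison with the original proof

Numbers refer to the arXiv version of [L1].

| Ingredient behind [L1, Theorem 3.9] | In this proof |
|---|---|
| Tame sets are tight (Theorem 2.30) | Not needed |
| Tameness is independent of the base state (Theorem 2.35, used implicitly when tameness is applied at the state from (c)) | Not needed |
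| Norms of compressions (Lemmas 2.32 and 2.33) | Identity (5) |
| C\*-algebraic characterization of regularity (Proposition 2.34) | Not needed; regularity follows from (★) by convexity |
| The Arzelà–Ascoli theorem | Lemma 1, proved directly |
| Separate approximation arguments for the two inclusions of topologies (Proposition 2.10 and the $\varepsilon/9$ argument in Theorem 3.9) | Identity (4) and Lemma 2 |

The proof of the theorem never uses the approximate unit in $M$. It uses commutativity only to obtain a directed family of projections for which cofinally many of the sets $S_K$ are weak\* compact. The theorem therefore holds, with the same definitions and proof, if $(p_K)$ is replaced by any nonempty upward directed family of nonzero projections $p\in A^{**}$ for which each set $\{\varphi\in S:\varphi(p)=1\}$ is weak\* compact.
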